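\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\title{\bf Two--Jet Cross Sections in $\gamma\gamma$ Processes\\
beyond Next--to--Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive the two--body part of the two--jet cross section in photon--photon
collisions through $O(\alpha^2\alpha_s^3)$, two orders beyond existing
calculations. With thrust as the resolution variable it equals the known
$e^+e^-$ rate times a finite function of the scattering angle, plus a
gluon--pair term. The inclusive cross section then requires only three--jet
integrals of one order lower. The first power correction in the cut--off is
calculated in closed form at next--to--leading order. Its leading logarithms
are summed to all orders for direct and resolved photons, under the
exponentiation assumption customary for such terms.
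\end{abstract}

\section{Introduction}

Jets of large transverse momentum in collisions of quasi--real photons are
produced by three mechanisms. In the direct (D) process both photons enter the
hard scattering. In the single resolved (SR) and double resolved (DR) processes
one or both are replaced by partons from the photon structure function.

The one--jet cross section was obtained in next--to--leading order (NLO) by
Aurenche et al.\ \cite{aur}. Kleinwort and Kramer \cite{kk} calculated the
two--jet cross section in NLO for the D and SR components and estimated the DR
component with a $k$ factor. They used an invariant mass cut $y$ to separate an
analytic two--body term from a numerical three--body term, and dropped terms of
order $y$. The NLO calculation was completed in \cite{kk2}.

Since then resolved photon processes have been matched to parton showers
\cite{ps}, and the azimuthal decorrelation of direct dijets has been resummed
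\cite{zds}. The total direct cross section for heavy quarks is known in
next--to--next--to--leading order (NNLO) \cite{cap}. For the two--jet cross
section itself we know of no result beyond NLO.

In this work we extend the calculation of \cite{kk}, with a cut on the thrust
variable $\tau$ in place of $y$. There are three results.
\begin{enumerate}
\item Eq.~(\ref{lp}) gives the two--body term at leading power in $\tau$, with
all logarithms and constants through $\alpha_s^3$. It applies standard
factorization to published amplitudes.
\item Eq.~(\ref{nlo}) gives the complete first power correction in NLO. It is
derived from the exact matrix element.
\item Eq.~(\ref{ll}) sums the leading logarithms of this correction to all
orders, including the resolved photon. It rests on an assumption about hard
loops stated in section 3.2.
\end{enumerate}
For the last result we use the consistency relations of Moult et al.\
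\cite{cons,sqs} and the large--$x$ splitting function of Vogt \cite{vogt}.
Thrust in $e^+e^-$ annihilation was treated in \cite{sqs,ben}. The present case
differs because a soft quark can also be emitted by an incoming photon. The
$O(\alpha_s)$ collinear logarithm from this ``Compton configuration'' is known
from studies of Higgs backgrounds \cite{fkm}.

The work is analytic. We have not evaluated the three--jet integrals, so we give
no numerical NNLO cross section and no comparison with data.

Section 2 contains the formalism and the leading power. The power corrections
are derived in section 3 and compared with known results in section 4.

\section{Inclusive Two--Jet Cross Sections}

We consider two real unpolarized photons with squared center of mass energy $s$
and massless quarks. The $e^+e^-$ cross section follows by folding with the
Weizs\"acker--Williams spectra as in \cite{kk}. In the $\gamma\gamma$ rest frame
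let
\[
\tau=1-\max_{\vec n}\sum_i|\vec p_i\cdot\vec n|/\sqrt s ,
\]
where the sum includes the photon remnants. Let $c$ be the cosine of the angle
between the maximizing axis and the beam. Cross sections are given per unit $c$
on $-1<c<1$. They are even in $c$, and we write them for $c>0$. We use
\begin{gather*}
u=\frac{1-c}{2},\quad v=\frac{1+c}{2},\quad w=uv,\quad
L=\ln\frac1\tau,\quad a=\frac{\alpha_s}{4\pi},\\
B=\frac uv+\frac vu,\quad A=2+\frac1{w^2},\quad \rho=\frac{1+w}{uw},\quad
\sigma_q=\frac{\pi\alpha^2N_ce_q^4}{s}.
\end{gather*}
The Born cross section is $d\sigma/dc=\sum_q\sigma_qB$. All expansions are at
fixed angle, with $\tau\ll u$.

Let $F$ be the measurement function of an infrared safe jet cross section, for
example $d^3\sigma/dp_Td\eta_1d\eta_2$ for anti--$k_T$ jets of any radius. Let
$F_2(c)$ be its value on two partons of energy $\sqrt s/2$ along the thrust
axis. Denote by $\Sigma(\tau_0,c)$ the cross section per unit $c$ for events
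with $\tau<\tau_0$. Then, identically,
\begin{equation}
\sigma[F]=\int dc\,F_2(c)\,\Sigma(\tau_0,c)
+\int_{\tau>\tau_0}d\sigma\,F+\int_{\tau<\tau_0}d\sigma\,(F-F_2).
\label{master}
\end{equation}
This is slicing \cite{slice} combined with a projection on the Born kinematics
\cite{p2b}. Two--parton states drop out of the last two terms. At order
$\alpha_s^n$ these terms are therefore three--jet calculations in N$^{n-1}$LO,
with the photon collinear poles subtracted in the $\overline{\rm MS}$ scheme.
Everything else is contained in $\Sigma$, which is also the physical exclusive
two--jet cross section.

We count the parton densities of the photon as $O(\alpha)$. Then
$O(\alpha^2\alpha_s^2)$ consists of D in NNLO, SR in NLO and DR in lowest order,
and only the first of these is missing from \cite{kk2}. If the densities are
counted as $\alpha/\alpha_s$, higher orders of the resolved components are also
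needed. We treat these only in the limit $\tau\to0$.

In this limit every energetic parton is collinear to the thrust axis. Energetic
radiation along the beams is excluded, since it would give $\tau=O(1)$. Soft
gluons do not couple to the photons. At leading power the photons thus act only
as a colourless short--distance source, and the singular regions are those of
$e^+e^-$ annihilation. The dijet factorization theorem \cite{fact} applies. It
gives a hard function times
\[
\Sigma_i(\tau)=\int dp_1^2\,dp_2^2\,dk\,J_i(p_1^2)J_i(p_2^2)S_i(k)\,
\theta\Big(\tau-\frac{p_1^2+p_2^2}{s}-\frac{k}{\sqrt s}\Big),
\]
with the inclusive jet functions $J_i$ and the thrust soft function $S_i$.

The source creates a colour singlet $q\bar q$ pair ($i=q$) or a gluon pair
($i=g$). The two do not interfere, because the quark number in each hemisphere
differs. The jet functions depend only on the jet mass, so they are diagonal in
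helicity and independent of it. The hard function is therefore the helicity sum
of the squared $2\to2$ amplitudes with their infrared poles removed. Terms of
relative order $\sqrt\tau$ are odd in the momenta transverse to the thrust axis
and vanish in the azimuthal integration.

For a non--singlet vector current the same theorem gives the leading power
thrust rate $R_q(\tau)=|{\cal F}^{\rm fin}|^2\Sigma_q(\tau)$. Here ${\cal F}$ is
the quark form factor, normalized to one in lowest order. Likewise $H\to gg$
defines $R_g(\tau)$. Eliminating $\Sigma_i$ we obtain
\begin{equation}
\Sigma(\tau,c)=\sum_q\sigma_q\,B\,K_q(c)\,R_q(\tau)
+\frac{d\sigma_{gg}}{dc}\,K_g(c)\,R_g(\tau)+O(\tau\ln^k\tau).
\label{lp}
\end{equation}
The factor $K_i$ is the ratio of the squared two--photon amplitude to the
squared form factor, each normalized to its lowest order. Both have the same
multiplicative infrared poles, so $K_i$ is finite and independent of the
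factorization scale.

The amplitudes for $q\bar q\to\gamma\gamma$ are known to two loops \cite{agt}
and three loops \cite{cmt}. Let $M_0(x)$ and $M_2(x)$ be the helicity
coefficients called $\alpha(x)$ and $\beta(x)$ in eq.~(19) of \cite{cmt}, where
$x=-t/s$. At tree level $M_0=0$ and $M_2=1$. Squaring the spinor prefactors and
using time reversal gives
\begin{equation}
B\,K_q=\lim_{\epsilon\to0}\frac1{|{\cal F}|^2}
\Big[\frac uv|M_2(u)|^2+\frac vu|M_2(v)|^2+\frac2w|M_0(u)|^2\Big].
\label{K}
\end{equation}
Since ${\cal F}$ \cite{ff}, $J_q$ \cite{jet} and $S_q$ \cite{soft} are also known
to three loops, the first term of (\ref{lp}) is determined through $\alpha_s^3$.
In the second term $d\sigma_{gg}/dc$ is the quark box cross section of order
$\alpha^2\alpha_s^2$. Through $\alpha_s^3$ it needs only the first corrections
to $R_g$ and $K_g$, the latter from the amplitudes of \cite{bdd}. To first order
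\cite{fact,ccf},
\begin{align*}
R_q&=1+2aC_F\Big(-2L^2+3L-1+\frac{\pi^2}3\Big),\\
K_q&=1+2aC_F\Big(1+\frac{(1+u^2)\ln^2u+v(2+v)\ln u+(u\leftrightarrow v)}
{u^2+v^2}\Big).
\end{align*}

The photon structure function does not appear in (\ref{lp}). A remnant with
momentum fraction $1-x$ adds $u(1-x)$ to $\tau$, so resolved photons contribute
only near $x=1$. There the Compton process $\gamma q\to gq$ has the angular
factor $u+1/u$ or $v+1/v$. We sum over both photons, both orientations, and
quarks and antiquarks, and use $(u+1/u+v+1/v)/u=\rho$. This gives in lowest
order
\begin{equation}
\frac{d\sigma^{SR}}{d\tau\,dc}=4aC_F\sum_q\sigma_q\,\rho\,
\frac{f_{q/\gamma}(1-\tau/u,M)}{\kappa_q},\qquad
\kappa_q=\frac{\alpha N_ce_q^2}{2\pi},
\label{sr}
\end{equation}
up to relative corrections of order $\tau$. Here $M$ is the factorization scale.
We take the usual large--$x$ behaviour, $f_{q/\gamma}=O(1)$ and
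$f_{g/\gamma}=O(1-x)$ up to logarithms. Then (\ref{sr}) contributes $O(\tau)$ to
$\Sigma$, while the gluon density and the DR component contribute $O(\tau^2)$.

\section{Power Corrections}

\subsection{Next--to--Leading Order}

We set $s=1$ and consider one flavour. Let $p,\bar p$ be the quark and antiquark
momenta, $k_1,k_2$ those of the photons and $k_3$ that of the gluon. With
$x_i=2p\cdot k_i$ and $y_i=2\bar p\cdot k_i$, the squared matrix element for
$\gamma\gamma\to q\bar qg$ is proportional to \cite{ber}
\begin{equation}
\Phi=2p\cdot\bar p\;
\frac{\sum_{i=1}^3x_iy_i(x_i^2+y_i^2)}{\prod_{i=1}^3x_iy_i}.
\label{phi}
\end{equation}
The hardest parton defines the thrust axis and has energy fraction
$\bar\tau=1-\tau$. The other two have squared mass $\tau$, light--cone fractions
$z$ and $\bar z=1-z$, and azimuth $\phi$. Then
\[
\frac{d\sigma^D}{d\tau\,dc}=2aC_F\,\sigma_q\sum_{\rm hardest}
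\int_{\tau/\bar\tau}^{1-\tau/\bar\tau}dz\,W,\qquad
W=\bar\tau\langle\Phi\rangle_\phi .
\]

Let the antiquark be hardest and the quark have fraction $z$. The case with
quark and antiquark exchanged supplies a factor 2. We have
\begin{gather*}
x_1=|\sqrt{zu}-\sqrt{\tau\bar zv}\,e^{i\phi}|^2,\quad
x_2=|\sqrt{zv}+\sqrt{\tau\bar zu}\,e^{i\phi}|^2,\quad x_3=\tau,\\
y_1=\bar\tau v,\quad y_2=\bar\tau u,\quad y_3=\bar\tau\bar z,\quad
2p\cdot\bar p=\bar\tau z .
\end{gather*}
The sum $x=x_1+x_2=z+\tau\bar z$ does not depend on $\phi$. Partial fractions
and $\langle1/x_2\rangle=1/|zv-\tau\bar zu|$ give exactly
\begin{equation}
W=\frac{z}{\tau\bar zu}\Big[\frac{x^2+\bar\tau^2v^2}{|zv-\tau\bar zu|}
-2x+zv+\tau\bar zu\Big]
+\frac{z(\tau^2+\bar\tau^2\bar z^2)}{xw\,|zv-\tau\bar zu|}
+(u\leftrightarrow v).
\label{W}
\end{equation}

We split the integral at $z=\Lambda$, with $\tau\ll\Lambda\ll\sqrt\tau$. For
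$z>\Lambda$,
\begin{equation}
W=\frac{B(1+z^2)}{\tau\bar z}-\frac{2B}{\bar z}+A\Big(z+\frac1z\Big)
+\frac{z-2}{w^2}+O\Big(\frac{\tau}{z^2\bar z}\Big).
\label{coll}
\end{equation}
Up to terms that vanish with $\tau$, the integral over this region is
\begin{equation}
I_c=\frac B\tau\Big(2L-\frac32-\Lambda\Big)-2BL-A\ln\Lambda+1-\frac1{w^2}.
\label{Ic}
\end{equation}

For $z<\Lambda$ the quark is soft. Put $z=\tau\xi$, $r=v/u$, $\rho_u=1+1/u^2$
and $\rho_v=1+1/v^2$. Then $W\,dz\to S(\xi)\,d\xi$ with
\[
S=\Big|\frac1r+\frac{\rho_u}{\xi-r}+\frac1{w(1+\xi)}\Big|
+\Big|r+\frac{\rho_v}{\xi-1/r}+\frac1{w(1+\xi)}\Big| .
\]
Here $\xi>1$ is the ratio of the two light--cone components of the soft quark.

If the gluon is hardest, $\Phi$ carries the factor $2p\cdot\bar p=\tau$. It then
matters only when the quark or the antiquark is soft, which again gives a factor
2. This is the same soft distribution, continued to $\xi<1$. In that hemisphere
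$\tau$ equals the other light--cone component, and the weight becomes
$S\,d\xi/\xi$.

The poles at $\xi_0=r$ and $1/r$ are the two photon directions. We first omit
the intervals $|\xi/\xi_0-1|<\delta$. Elementary integration gives
\begin{align*}
\int_1^{\Lambda/\tau}S\,d\xi&=\frac{B\Lambda}\tau+A\ln\frac\Lambda\tau
+\frac1r-r-2+\rho_u\ln\frac{r-1}{r^2\delta^2}
-\rho_v\ln\frac{r-1}{r}-\frac2w\ln(1+r),\\
\int_0^1S\,\frac{d\xi}\xi&=\Big(r\rho_v-\frac{\rho_u}r\Big)\ln\frac{r-1}r
+r\rho_v\ln\frac r{\delta^2}+\frac2w\ln\frac{1+r}r .
\end{align*}

Near a photon direction the omitted region is a strip $|k_x|<k_0$ in the
transverse momentum of the quark. At both poles the quark has energy $\tau/2u$,
and the strip has angular half--width $\sqrt w\,\delta$. Hence
$4k_0^2=\tau^2r\delta^2$. The integral of $d^2k_T/\pi k_T^2$ over the strip,
outside a small disc of radius $k_d$, is $\ln(4k_0^2/k_d^2)$. After
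$\overline{\rm MS}$ subtraction the disc gives $\ln(k_d^2/M^2)$; the
$O(\epsilon)$ part of the splitting function vanishes at the endpoint and adds
only $O(\tau)$. The residues add up to $\rho_u+r\rho_v=\rho$, so the two strips
contribute $\rho\ln(\tau^2r\delta^2/M^2)$.

In the sum of all pieces $\Lambda$ and $\delta$ cancel. Using
$r\rho_v=r+1/w$ and $r-1/r=c/w$, and restoring $s$, we find
\begin{multline}
\frac{d\sigma^D}{d\tau\,dc}=4aC_F\sum_q\sigma_q\Big\{
\frac B\tau\Big(2L-\frac32\Big)+(A-2B)L+\rho\ln\frac{\tau^2s}{M^2}\\
-1-\frac1{w^2}-\frac cw+\frac{2v}u\ln\frac vu+\frac{\rho c}{v}\ln\frac cv
+O(\tau L)\Big\}.
\label{nlo}
\end{multline}
With (\ref{lp}) and (\ref{sr}) this determines $\Sigma$ at order $\alpha_s$ up to
terms of order $\tau^2$ times logarithms.

\subsection{Leading Logarithms to All Orders}

We now sum the terms $a^nL^{2n-1}$ of order $\tau^0$ in $d\sigma/d\tau\,dc$. We
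take $M^2=s=1$ and $d=4-2\epsilon$. The running of $\alpha_s$ does not affect
these terms.

Put $X=\tau^{-\epsilon}$. In the expansion by regions a hard loop gives $X^0$, a
collinear loop or emission gives $X$, and a soft one gives $X^2$. There is at
least one emission. The leading pole at order $a^n$ is therefore
$\epsilon^{1-2n}\sum_{m=1}^{2n}c_mX^m$. If such an expression is finite, the
polynomial vanishes to order $2n-1$ at $X=1$. It must then be
\begin{equation}
c_1X(1-X)^{2n-1}\epsilon^{1-2n}\;\longrightarrow\;-c_1L^{2n-1}.
\label{lemma}
\end{equation}
This is the consistency relation of \cite{cons,sqs}.

Our cross section is not finite before mass factorization. We therefore write it
as the sum of a finite part and a part with $c_1=0$ that carries the collinear
poles. The coefficient $c_1$ comes from one collinear splitting inside a jet and
$n-1$ hard loops. Loops collinear to a photon have no scale unless a soft parton
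is emitted, so they do not contribute to $c_1$.

\paragraph{Finite part.}
The leading pole requires an endpoint $dz\,z^{-1-\epsilon}$ of the splitting.
Suppose that the hard loops multiply the squared amplitude there by
$\exp[4aH(t)/\epsilon^2]$, with $t=z^{-\epsilon}$. Since
$dz\,z^{-1-\epsilon}\to-dt/\epsilon$, eq.~(\ref{lemma}) gives the rule
\begin{equation}
\frac{dz}z\;\longrightarrow\;L\int_0^1dt\;e^{4\lambda H(t)},\qquad
\lambda=aL^2 .
\label{rule}
\end{equation}

We \emph{assume} that the leading poles of the hard loops are the exponential of
their one--loop value, separately for each particle that emits the soft quark.
We also assume that for a soft gluon they are those of the two--parton
amplitude. For $e^+e^-$ annihilation and Higgs decay the soft gluon case was
derived in \cite{gl}. The soft quark case was checked at two loops in \cite{sqs}
and derived from renormalization group equations in \cite{ben}. We have no
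operator proof for two photons.

The soft gluon endpoint is the term $-2B/\bar z$ in (\ref{coll}). It has
$H=-C_F$.

For a soft quark we need the amplitude. Let $\zeta=e^{i\phi}/\sqrt\xi$ describe
the direction of the quark. The gluon is at $\zeta_3=0$, the antiquark at
infinity, and the photons at $\zeta_1=\sqrt{u/v}$ and $\zeta_2=-\sqrt{v/u}$. The
soft limit of (\ref{phi}) is
\begin{equation}
\xi S=\Big\langle\sum_{i<j}N_{ij}
\Big|\frac1{\zeta-\zeta_i}-\frac1{\zeta-\zeta_j}\Big|^2\Big\rangle_\phi,\qquad
N_{13}=\frac uv,\quad N_{23}=\frac vu,\quad N_{12}=\frac1w .
\label{soft}
\end{equation}
Each term belongs to one helicity configuration, in which the bosons $i$ and $j$
have equal helicity when taken as outgoing. The pole at $\zeta_i$ is emission of
the soft quark from boson $i$.

At one loop, emission of a soft quark $k$ from $i$ involves three kinds of
scale. The hard vertex gives $s$. Loops on the off--shell quark line give
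$s_{ik}$. A soft loop involving a second hard parton $j$ gives
$s_{ik}s_{kj}/s_{ij}$, the only combination invariant under rescaling of the
momenta of $i$ and $j$. The leading poles, relative to the tree amplitude, are
\begin{equation}
V_i=\frac{2a}{\epsilon^2}\Big[-h_i+(C_F+2\,{\bf T}_k\!\cdot\!{\bf T}_i)\,
s_{ik}^{-\epsilon}+\sum_{j\ne i}{\bf T}_k\!\cdot\!{\bf T}_j
\Big(\frac{s_{ik}s_{kj}}{s_{ij}}\Big)^{-\epsilon}\Big].
\label{V}
\end{equation}
Here $h_i$ is the double pole of the underlying $2\to2$ amplitude. It is $C_F$
for emission from the gluon and $C_F+C_A/2$ for emission from a photon.

The other coefficients in (\ref{V}) follow from the universal poles
$(2a/\epsilon^2)\sum_{l<m}{\bf T}_l\!\cdot\!{\bf T}_m\,s_{lm}^{-\epsilon}$
\cite{cat}. Matching the terms $\ln s_{kj}/\epsilon$ fixes the sum over $j$.
Matching $\ln s_{ik}/\epsilon$ and using colour conservation fixes the middle
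term. The colour products are $-C_A/2$ with the gluon, $C_A/2-C_F$ with the
antiquark and zero with a photon. The total double pole has not been used. It
comes out correctly as $-a(2C_F+C_A)/\epsilon^2$ for both kinds of emitter.

In the collinear limit, the invariant of $k$ with its neighbour is $\tau$ and its
other invariants are of order $z$. The hard loops are the terms of (\ref{V})
that do not contain $\tau$. There are two cases.

(a) The quark is collinear to the gluon, $\zeta\to0$. The pole $1/\zeta$ belongs
to the leading power. It does not interfere with the Taylor series of the photon
poles after the $\phi$ average. The loop factors do not change this, because
their expansion in $\zeta$ and $\bar\zeta$ costs a factor $\epsilon$. The
endpoint is the constant term of the photon poles, with weight
\[
\frac{N_{13}}{\zeta_1^2}+\frac{N_{23}}{\zeta_2^2}
+N_{12}\Big(\frac1{\zeta_1}-\frac1{\zeta_2}\Big)^2=A ,
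\]
in agreement with (\ref{coll}). Its exponent is
\begin{equation}
H_1=-C_F-\frac{C_A}2+C_F\,t+\Big(\frac{C_A}2-C_F\Big)t^2 .
\end{equation}

(b) The quark is collinear to the antiquark, $\zeta\to\infty$. Every pole tends
to $1/\zeta$, and the two terms of each amplitude cancel at tree level. Their
loop factors, however, are
\begin{equation}
H_2=-C_F-\frac{C_A}2+C_F\,t-\frac{C_A}2\,t^2\quad(\text{photon}),\qquad
H_3=-C_F+(C_F-C_A)\,t\quad(\text{gluon}).
\end{equation}
The cancellation persists in the term $N_{12}$. In the other two terms, of total
weight $N_{13}+N_{23}=B$, it is lifted, because $H_2-H_3=-C_A(1-t)^2/2$. The
integrand in (\ref{rule}) is then $(e^{2\lambda H_2}-e^{2\lambda H_3})^2$.

\paragraph{Collinear poles.}
After a Laplace transform in $\tau$, mass factorization is multiplicative. At
leading logarithmic accuracy the logarithm of the conjugate variable can be
identified with $L$. The unfactorized Compton cross section is its Born value
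times $e^E$, with
\[
E=\frac{4a}{\epsilon^2}\Big[-C_F-\frac{C_A}2+(C_F+C_A)X-\frac{C_A}2X^2\Big].
\]
The three terms are the hard function, the two jet functions and the soft
function; the last is fixed by the cancellation of the double pole. With
$b=4C_F\lambda$ and $\eta=\epsilon L$ this is $e^E=Z_{qq}C_q$, where
$Z_{qq}=e^{b/\eta}$ and $C_q\to e^{2(C_F-C_A)\lambda}$ for $\epsilon\to0$.

The splitting functions are
\[
P_{qq}=-\frac bL,\qquad P_{q\gamma}=\kappa_q\,{\cal B}(-b),\qquad
{\cal B}(x)=\sum_{n\ge0}\frac{B_n}{(n!)^2}\,x^n ,
\]
with Bernoulli numbers $B_n$, $B_1=-1/2$. The second is the result of
\cite{vogt} for $P_{qg}$, with the colour charge of the incoming boson set to
zero. The transition function $Z_{q\gamma}$ is the series of pure poles that
solves
\begin{equation}
\epsilon\,(1+a\partial_a)Z_{q\gamma}=-P_{q\gamma}-P_{qq}Z_{q\gamma}.
\label{rg}
\end{equation}
In units of $4aC_F\sigma_q\rho$, the direct cross section must have the poles of
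$C_qZ_{q\gamma}/\kappa_q$.

We show that an expression with these poles is
\[
Y=-\frac{X^2}\epsilon\,e^E\int_0^1dt\,
\exp\Big[\frac{4aC_F}{\epsilon^2}\,tX(1-X)\Big].
\]
This form is suggested by the Drell--Yan calculation of \cite{dy}. At each order
it is a polynomial in $X$ of the allowed degree, with $c_1=0$. Integrating over
$t$, with $X=e^\eta$, gives
\[
\frac Y{C_q}=g-g\,e^{-bX(X-1)/\eta^2},\qquad
g=-\frac Lb\,\frac{\eta e^\eta}{e^\eta-1}\,e^{b/\eta}.
\]
The second term is regular at $\eta=0$, where it equals $(L/b)\,e^{-3b/2}$. The
poles are thus the pole part $g_p$ of $g$. From
$\eta e^\eta/(e^\eta-1)=\sum_nB_n(-\eta)^n/n!$, the $\eta^0$ coefficient of $g$
is $g_0=-(L/b)\,{\cal B}(-b)$. The pole part of the identity
$(1+b\partial_b)g=(b/\eta)\,g$ reads
\[
(1+b\partial_b)\,g_p=\frac b\eta\,(g_p+g_0).
\]
This is (\ref{rg}) for $Z_{q\gamma}=\kappa_qg_p$, as required. After mass
factorization $Y$ leaves $C_q\,(L/b)\,[e^{-3b/2}-{\cal B}(-b)]$.

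\paragraph{Result.}
We add the finite part, the remainder of $Y$, and the SR term (\ref{sr})
multiplied by $C_q$. The leading logarithms of the first power correction are
\begin{multline}
\frac{d\sigma}{d\tau\,dc}\Big|_{\tau^0}=4aC_F\sum_q\sigma_q\bigg\{
-2BL\,e^{-4C_F\lambda}
+L\int_0^1dt\Big[A\,e^{4\lambda H_1}
+B\big(e^{2\lambda H_2}-e^{2\lambda H_3}\big)^2\Big]\\
+\rho\,e^{2(C_F-C_A)\lambda}\Big[L\,
\frac{e^{-6C_F\lambda}-{\cal B}(-4C_F\lambda)}{4C_F\lambda}
+\frac{f_{q/\gamma}(1-\tau/u,\sqrt s)}{\kappa_q}\Big]\bigg\}.
\label{ll}
\end{multline}
The corresponding term of $\Sigma$ is $\tau$ times this expression. The direct
part of the curly bracket has the expansion
$L(d_0+d_1\lambda+d_2\lambda^2+\dots)$, with
\begin{align}
d_0&=A-2B-2\rho,\nonumber\\
d_1&=8C_FB-\tfrac23(5C_F+2C_A)A+\big(\tfrac13C_F+4C_A\big)\rho,\label{d}\\
d_2&=\big(\tfrac15C_A^2-16C_F^2\big)B
+\big(\tfrac{28}5C_F^2+\tfrac{22}5C_FC_A+\tfrac{16}{15}C_A^2\big)A
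-\big(\tfrac{13}3C_F^2+\tfrac23C_FC_A+4C_A^2\big)\rho .\nonumber
\end{align}
The coefficient $d_1$ and the term $C_A^2B/5$ in $d_2$ do not use the
exponentiation of $H_1$, $H_2$ and $H_3$. When (\ref{d}) is included, the error
of the two--body term in (\ref{master}) at order $\alpha_s^n$, $n=2,3$, falls
from $\tau_0\ln^{2n-1}\tau_0$ to $\tau_0\ln^{2n-2}\tau_0$.

\section{Comparison with Known Results}

We first test the fixed--order formula. The $1/\tau$ term of (\ref{nlo}) is the
derivative of (\ref{lp}). The dependence on $M$ cancels between (\ref{nlo}) and
(\ref{sr}), since $df_{q/\gamma}/d\ln M^2=\kappa_q$ at $x\to1$. This is the
analytic counterpart of the scale test in \cite{kk}. The logarithm in
(\ref{nlo}) also agrees with $d_0$.

Next we remove the emission from the photons in (\ref{ll}). Only the soft gluon
term and $H_3$ remain. Per Born cross section they give
\[
-8aC_FL\,e^{-4C_F\lambda}
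+\frac{C_F}{C_A-C_F}\,\frac{e^{-4C_F\lambda}-e^{-4C_A\lambda}}L ,
\]
which is the result for $e^+e^-$ thrust \cite{sqs,ben}. If $C_q$ is replaced by
the Drell--Yan factor $e^{8C_F\lambda}$, the remainder of $Y$ becomes the
$C_A$--independent part of the known quark--gluon coefficient function
\cite{dy}. These two limits test the algebra but not the assumption of section
3.2.

The two processes differ markedly at this power. In $e^+e^-$ annihilation a
gluon recoiling against a collinear $q\bar q$ pair gives a logarithm already at
order $\alpha_s$. For two photons this leading logarithm cancels at orders
$\alpha_s$ and $\alpha_s^2$ and first appears as $\alpha_s^3C_FC_A^2L^5$.

The power correction is nevertheless larger for two photons. At $90^\circ$ and
$M^2=s$, eq.~(\ref{nlo}) changes the direct $\Sigma$ by $-2aC_F\,\tau(6L+23)$
relative to the Born term. The corresponding change in $e^+e^-$ annihilation is
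$-2aC_F\,\tau(2L+4)$. At small angles the correction grows like $\tau/u$, so the
cut must satisfy $\tau_0\ll p_T^2/s$.

Finally we consider the dependence on the photon structure function. At fixed
coupling and large $x$ the evolution equation has the solution
\[
f_{q/\gamma}(M)=\kappa_q\frac Lb\,{\cal B}(-b)
+\Delta f\,\Big(\frac{M_0^2}{M^2}\Big)^{4aC_FL},
\]
where $\Delta f$ is fixed by the input at the scale $M_0$. The first term
cancels the Bernoulli function in (\ref{ll}). Apart from the damped input term,
the second line of (\ref{ll}) then becomes
\[
\frac{\rho}{4aC_FL}\,e^{-2(2C_F+C_A)\lambda}.
\]
The Bernoulli function thus reflects only the $\overline{\rm MS}$ separation of
direct and resolved photons. Their sum carries the Sudakov factor of the three
coloured legs of the Compton process.

\section{Conclusions}

The two--body term of the $\gamma\gamma$ two--jet cross section has been
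extended from order $\alpha_s$ to order $\alpha_s^3$. At leading power it follows
from the $e^+e^-$ thrust rate and known amplitudes and does not depend on the
photon structure function. It reduces the direct inclusive cross section in NNLO
and N$^3$LO, for any infrared safe jet definition, to three--jet calculations of
one order lower.

The term linear in the cut--off has been obtained completely in NLO. Its leading
logarithms have been summed for direct and resolved photons together, under the
stated assumption on hard loops. A proof of that assumption for two photons, and
the numerical three--jet integration needed for a comparison with data, remain
to be done.

\end{document}
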